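# Arithmeticity of homological representations up to genus five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a closed surface $S$ of genus $g$. Lucas proved that for $g\le 3$ the centralizer of $G$ in the mapping class group acts on every isotypic component of $H_1(S;\mathbb Q)$ through an arithmetic group. We settle the arithmeticity question for all actions with $g\le5$: exactly nine actions have a non-arithmetic component. We also settle it for abelian groups in genus 6, and for several classes of actions in every genus. The proofs use neither computer calculations nor lists of group actions.

## 1. Introduction

Let a finite group $G$ act faithfully, preserving orientation, on a closed connected oriented surface $S$ of genus $g\geq 2$. Let $h$ be the genus of $B=S/G$, and let $n$ be the number of branch points. Actions are counted up to homeomorphisms of $S$ and automorphisms of $G$.

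For an irreducible rational representation $V$ of $G$, let $H_V\subset H_1(S;\mathbb Q)$ be the isotypic component. Let $\mathcal G_V$ be the $\mathbb Q$-group of $G$-equivariant isometries of $H_V$, and let $\Gamma_V\subset\mathcal G_V(\mathbb Z)$ be the image of the centralizer $\mathrm{Mod}(S)^G$.

The group $\Gamma_V$ is *arithmetic* if it has finite index in the integer points of its Zariski closure, and *thin* otherwise. We call it *full* if it has finite index in $\mathcal G_V(\mathbb Z)$. Finite groups and full groups are arithmetic.

### Previous results

The best result covering all actions in a range of genera is due to Lucas [Lu]: if $g\le3$, then $\Gamma_V$ is finite or full. His proof uses Broughton's list of actions and a computer. Other results treat special classes of actions.

* Looijenga [Lo1] proved fullness for free abelian actions with $h\ge2$. Grunewald–Larsen–Lubotzky–Malestein [GLLM] and Looijenga [Lo2] gave sufficient conditions for general $G$, requiring $h\ge3$ and $h\ge2$ respectively.
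* For cyclic covers of the sphere, Deligne–Mostow [DM] found both arithmetic and thin examples. Further arithmetic cases are due to A'Campo [AC], McMullen [Mc] and Venkataramana [Ve].
* Menet–Nguyen [MN] extended Venkataramana's theorem. Their criterion requires at least five branch points and a proper subset of them with trivial total monodromy, together with gcd and rank conditions.

### New results

An action has *type* $(N;k_1,\dots,k_n)$ if $G=\mathbb Z/N$, $h=0$, and the local monodromies are the nonzero *weights* $k_i$. Permuting the weights, or multiplying them all by a unit, gives the same action. Write $D_N=\langle r,s\mid r^N,s^2,(sr)^2\rangle$.

**Theorem A.** *Let $g\le5$. Then $\Gamma_V$ is finite or full, unless $V$ is the faithful irreducible rational representation and the action is one of the following nine. In these nine cases $\Gamma_V$ is thin.*

1. *The cyclic actions of types $(5;1,4,1,4)$, $(8;1,7,4,4)$, $(10;2,8,5,5)$ in genus 4, and of type $(10;1,9,5,5)$ in genus 5.*
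2. *For each of these four types $(N;a,-a,b,-b)$, the action of $D_N$ in the same genus with $h=0$ and monodromy $(s,\,sr^{-a-b},\,r^a,\,r^b)$.*
3. *The action of $D_5$ in genus 5 with $h=1$ and $n=1$.*

**Theorem B.** *Let $g=6$ and let $G$ be abelian. Then $\Gamma_V$ is full, unless $V$ is faithful and the action has one of the types*
$$(7;1,6,1,6),\quad(9;1,2,3,3),\quad(12;1,11,6,6),\quad(12;1,6,8,9),\quad(14;2,12,7,7).$$
*In these five cases $\Gamma_V$ is thin.*

**Theorem C.** *The following hold with no bound on the genus.*

1. *If the symmetric space of $\mathcal G_V(\mathbb R)$ has complex dimension at most 1, then $\Gamma_V$ is finite or full.*
2. *Let $G$ be abelian, and let $\bar G$ be its image in $\mathrm{GL}(V)$. Then $\Gamma_V$ is full if $|\bar G|\in\{1,2,3,4,6\}$, or if $h\ge2$, or if $h=1$ and the local monodromies generate $\bar G$.*
3. *For faithful $V$, the type $(N;1,-1,3,-3)$ is full for every odd $N\ge5$, and the type $(2g;1,-1,g,g)$ is thin for every $g\ge4$.*

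Lucas asked whether $\Gamma_V$ can fail to be commensurable with $\mathrm{SL}_2(\mathbb Z)$ when $\mathcal G_V\cong \mathrm{SL}_2$. By C(1), this happens only if $\Gamma_V$ is finite. The last type in C(3) has genus $g$, so the conclusion of Lucas's theorem fails in every genus $g\ge4$.

Our thin examples come from non-arithmetic triangle groups, by the known mechanism of [DM]. The new content of Theorems A and B is that there are no others. Part C(1) applies a classical principle about dominant period maps, and C(2) overlaps with [AC, DM, Lo1, Lo2, MN].

The hardest cases are cyclic covers of the sphere with four branch points for which $\mathcal G_V(\mathbb R)$ has several noncompact factors. An example is $(5;1,4,2,3)$, whose two real projections are both non-discrete [Ti]. For some of these we find hyperbolic elements fixing a cusp. For the others we prove a Lefschetz theorem for immersed curves with torsion normal bundle (Proposition 5.3), which needs no unipotent elements. We do not settle non-abelian actions in genus 6.

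## 2. Period maps

### Reduction to faithful $V$

Let $B^\circ\subset B$ be the complement of the branch points. Every element of $\mathrm{Mod}(S)^G$ is represented by a $G$-equivariant diffeomorphism [MH]. In genus at most 1 we use such diffeomorphisms to define $\Gamma_V$.

Let $Z$ be the kernel of $V$. By transfer, passing to $(S/Z,G/Z)$ changes neither $H_V$ nor $\mathcal G_V$ [Lu, Lemma 3.2]. It changes $\Gamma_V$ only up to finite index. Indeed, up to finite index $\Gamma_V$ consists of the lifts of a finite-index subgroup of the based pure mapping class group of $B^\circ$, and forgetting punctures is surjective on pure mapping class groups.

If $Z\ne1$ and $g\le6$, then $S/Z$ has genus at most 3, where our theorems list no exceptions. If $S/Z$ is a torus and $H_V\neq0$, then $G/Z\subset\mathrm{SL}_2(\mathbb Z)$. In that case either $G/Z\subset\{\pm1\}$ and the image is $\mathrm{SL}_2(\mathbb Z)$, or $\mathcal G_V(\mathbb Z)$ is finite. The case $G=1$ is classical.

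**From now on $V$ is faithful, $G\neq1$ and $g\ge2$.** In particular, an abelian $G$ is cyclic.

### The target group

Let $\chi$ be a complex irreducible constituent of $V$. Put $d=\chi(1)$ and $f=[\mathbb Q(\chi):\mathbb Q]$, and let $m$ be the multiplicity of $\chi$ in $H_1(S;\mathbb C)$. Then
$$\dim H_V=fdm\le 2g-2h.\tag{1}$$
The group $\mathcal G_V(\mathbb R)$ and its Hermitian symmetric space $\mathcal D_V$ have the following standard description.

| $\chi$ | $\mathcal G_V(\mathbb R)$ | $\dim_{\mathbb C}\mathcal D_V$ |
|---|---|---|
| orthogonal | $\mathrm{Sp}_m(\mathbb R)^f$, $m$ even | $fm(m+2)/8$ |
| not real-valued | $\prod_{j=1}^{f/2}\mathrm U(p_j,q_j)$, $p_j+q_j=m$ | $\sum p_jq_j$ |
| symplectic | $\mathrm{SO}^*(m)^f$, $m$ even | $fm(m-2)/8$ |

For cyclic $G$ we have $m=2h-2+n$. For the type $(N;k_1,\dots,k_n)$ with $N\geq 3$, the real factors are indexed by the units $t$ modulo $N$, up to sign. Let $\mu_i$ be the fractional part of $tk_i/N$. The $t$-th signature is
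$$\Big(\sum\mu_i-1,\ \ n-1-\sum\mu_i\Big);\tag{2}$$
see [DM, §2].

### Dominance

The fixed locus $\mathcal T^G$ of $G$ in Teichmüller space is a closed connected complex submanifold of dimension $3h-3+n$. Its quotient $\mathcal M$ by the level 3 subgroup of $\mathrm{Mod}(S)^G$ is a smooth quasi-projective variety carrying a family of curves. The Hodge structures on $H_V$ give an equivariant holomorphic period map $\mathcal T^G\to\mathcal D_V$. We use two standard facts.

**(F1)** The identity component of the Zariski closure of $\Gamma_V$ is semisimple [De, 4.2.9].

**(F2)** A dominant morphism of smooth connected complex varieties induces a map on $\pi_1$ whose image has finite index. (Over a Zariski open set it is a topological fibration whose fibre has finitely many components.)

**Lemma 2.1.** *If the period map is constant, $\Gamma_V$ is finite. If it is a submersion at some point, $\Gamma_V$ is full.*

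*Proof.* In the first case the discrete group $\Gamma_V$ lies in a compact point stabilizer. In the second, let $\Lambda\subset\mathcal G_V(\mathbb Z)$ be the level 3 subgroup, which acts freely on $\mathcal D_V$. The map $\mathcal M\to\Lambda\backslash\mathcal D_V$ is algebraic by Borel's theorem [Bo], and it is dominant. Apply (F2). ∎

This proves C(1), since a nonconstant holomorphic map to a disc is a submersion somewhere.

**Corollary 2.2.** *If $G$ is cyclic and $\mathcal G_V(\mathbb R)$ has real rank at most 1, then $\Gamma_V$ is full.*

*Proof.* In rank 0 the group $\mathcal G_V(\mathbb Z)$ is finite. In rank 1, choose $\chi$ corresponding to the unique noncompact factor. If $|G|\ge3$, the codifferential of the period map is the multiplication map
$$H^0(\omega_S)_\chi\otimes H^0(\omega_S)_{\bar\chi}\to H^0(\omega_S^2)^G.$$
One of the two factors is a line, so this map is injective. If $|G|=2$, the source is instead the symmetric square of a line, and the map is again injective. Apply Lemma 2.1. ∎

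## 3. Unipotent elements

In this section $G$ is cyclic of order $N$, or one of $D_3,D_4,D_6$. The field $E=\mathrm{End}_G(V)$ is $\mathbb Q(\zeta_N)$ in the cyclic case and $\mathbb Q$ otherwise. Let $K$ be its maximal real subfield. Fix an invariant positive definite Hermitian form $(\ ,\ )$ on the $E$-space $V$.

The space $W=(H_1(S;\mathbb Q)\otimes V)_G$ has dimension $m$ over $E$. It carries the nondegenerate skew-Hermitian form
$$\langle y\otimes v,\,y'\otimes v'\rangle=\sum_{x\in G}(y\cdot xy')\,(v,xv').$$
Its isometry group is $\mathcal G_V$. Let $\mathcal G^1$ be $\mathrm{SU}(W)$, or $\mathrm{Sp}(W)$ if $E=\mathbb Q$. Determinants of integral isometries are roots of unity, so $\mathcal G^1(\mathbb Z)$ has finite index in $\mathcal G_V(\mathbb Z)$.

For an isotropic subspace $L\ne0$, let $U_L$ be the group of isometries acting trivially on $L$ and on $L^\perp/L$. It is the unipotent radical of the stabilizer of $L$.

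**Lemma 3.1.** *If $\mathcal G^1(\mathbb R)$ has real rank at least 2 and $\Gamma_V\cap U_L$ has finite index in $U_L(\mathbb Z)$, then $\Gamma_V$ is full.*

The rank condition is automatic if $K\ne\mathbb Q$, because $W$ is isotropic.

*Proof.* We use the following theorem of Tits, Vaserstein, Raghunathan and Venkataramana [Ve, Theorem 4]. Consider an absolutely almost simple $K$-group of total archimedean rank at least 2, and two opposite proper parabolic $K$-subgroups. If a subgroup of the integer points contains finite-index subgroups of the integer points of both unipotent radicals, then it has finite index.

Let $M\subset \mathcal G^1$ be the identity component of the Zariski closure of $\Gamma_V$ over $\mathbb Q$. It contains $U_L$. By (F1) and [Mo], some Cartan involution $\theta$ of $\mathcal G^1(\mathbb R)$ preserves $M(\mathbb R)$. The groups $U_L(\mathbb R)$ and $\theta U_L(\mathbb R)$ are opposite unipotent radicals, nontrivial in every simple factor. They therefore generate $\mathcal G^1(\mathbb R)$, and $M=\mathcal G^1$.

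By Zariski density, there is $\gamma\in\Gamma_V$ such that $L$ and $\gamma L$ pair nondegenerately. Their stabilizers are opposite, and the quoted theorem applies to $U_L$ and $\gamma U_L\gamma^{-1}$. ∎

### Twists and pushes

Let $c\subset B^\circ$ be an oriented simple closed curve. Base all monodromies at a point of $S$ over $c$. Each vector $v$ fixed by the monodromy of $c$ gives a twisted cycle $\iota_c(v)\in W$. Define $\iota_c^*$, from $W$ to the space of fixed vectors, by $(\iota_c^*w,v)=\langle w,\iota_cv\rangle$. A power of the Dehn twist about $c$ lifts to a multitwist. By the Picard–Lefschetz formula it acts as
$$1+q\,\iota_c\iota_c^*\qquad\text{for some integer }q\ne0.\tag{3}$$

Now suppose that $c$ has trivial monodromy. Cut $B$ along $c$ and cap with discs. This gives one or two closed surfaces $R_i$, with monodromy groups $G_i\subset G$ and spaces $W_i$ defined like $W$. Put $L=\iota_c(V)$. Then:

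* $L$ is isotropic, $L^\perp$ is spanned by cycles disjoint from $c$, and $L^\perp/L=\bigoplus W_i$.
* If $c$ separates, then $\ker\iota_c=V^{G_1}+V^{G_2}$.
* If $c$ does not separate and $V^{G_1}=0$, then $\iota_c$ is injective.

These statements follow by applying the exact functor $(-\otimes V)_G$ to the usual statements about the preimage multicurve in $S$. In particular, the homology relations among its components are generated by the boundaries of the complementary regions.

**Lemma 3.2.** *Suppose $m\ge3$ and $\dim_EL=1$, and let $v_0$ span $(\ker\iota_c)^\perp$. Suppose that for each $i$, either $W_i=0$ or $\mathbb Q[G_i]v_0=V$. Then $\Gamma_V\cap U_L$ has finite index in $U_L(\mathbb Z)$.*

*Proof.* Since $L^\perp\ne L$, the group $U_L$ is a Heisenberg group with abelianization $L^\perp/L$. Here an element has image $y$ if it acts on $L^\perp$ by $w\mapsto w+\langle w,y\rangle\iota_c(v_0)$. It suffices to show that the image of $\Gamma_V\cap U_L$ spans $L^\perp/L$ over $\mathbb Q$.

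Let $\gamma$ be a loop in $R_i$ with trivial monodromy, based at the capping disc and avoiding the branch points and any other cap. Push the disc around $\gamma$. The isotopy lifts, and every lifted disc returns to itself. We obtain an equivariant diffeomorphism $P_\gamma$ of $S$ acting trivially on $L$ and on $L^\perp/L$.

Let $z$ be a cycle disjoint from the preimage of $c$. Counting how often the track of $z$ under the isotopy crosses each cap gives
$$P_\gamma z=z\pm\sum_{x\in G}(z\cdot x\tilde\gamma)\,x\tilde c,$$
where tildes denote the lifts at the base point. Tensoring with $V$ shows that $P_\gamma$ has image $\pm\tilde\gamma\otimes v_0/(v_0,v_0)$ in $L^\perp/L$.

The classes $\tilde\gamma$ span the first homology of the connected $G_i$-cover of $R_i$. So if $\mathbb Q[G_i]v_0=V$, the vectors $\tilde\gamma\otimes v_0$ span $W_i$ over $\mathbb Q$. ∎

Suppose instead that $\iota_c$ is injective and $m=2\dim_EV$. Then $L=L^\perp$, and $U_L$ consists of the maps $1+\iota_cA\iota_c^*$ with $A\in\mathrm{End}_E(V)$ self-adjoint. Let $\mathcal A$ be the set of those $A$ for which a nonzero power of this map lies in $\Gamma_V$. It is a $\mathbb Q$-vector space, and $1\in\mathcal A$ by (3). If $\mathcal A$ contains all self-adjoint endomorphisms, then $\Gamma_V\cap U_L$ has finite index in $U_L(\mathbb Z)$.

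**Lemma 3.3.** *In this situation the following hold.*

*(a) Suppose $c$ is nonseparating. Let $\beta_0$ be the monodromy of a simple closed curve crossing $c$ once, so that $G=\langle G_1,\beta_0\rangle$. Then $2-\beta-\beta^{-1}\in\mathcal A$ for all $\beta\in G_1\beta_0$.*

*(b) Suppose $G$ is dihedral and $c$ separates. If a reflection $\sigma$ is conjugate in $G_1$ to a local monodromy of $R_1$, then $1+\sigma\in\mathcal A$.*

*Proof.* (a) Push one cap around loops in $R_1$, now with arbitrary monodromy. This produces simple closed curves $b$ crossing $c$ once, with any prescribed monodromy $\beta\in G_1\beta_0$. The boundary $c'$ of a regular neighbourhood of $b\cup c$ has trivial monodromy. It bounds a pair of pants together with the two sides of $c$, so $\iota_{c'}=\pm\iota_c(1-\beta^{\pm1})$. Apply (3) to $c'$.

(b) By the same pushing, there is a simple arc from $c$ to a branch point of $R_1$ along which the local monodromy is $\sigma$. Slide $c$ along the arc and across that point. This gives a simple closed curve $c'$ with monodromy $\sigma$, and $\iota_{c'}=\iota_c|_{V^\sigma}$. Hence $\iota_{c'}\iota_{c'}^*=\iota_c\frac{1+\sigma}2\iota_c^*$. Apply (3). ∎

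## 4. Proof of C(2)

Let $G$ be cyclic of order $N$. By Corollary 2.2 we may assume that the real rank is at least 2. By Lemma 3.1 it then suffices to produce a finite-index subgroup of some $U_L(\mathbb Z)$.

Suppose $h\ge1$. Choose a genus $h$ subsurface with one boundary component and no branch points. The monodromy on its first homology lifts to an integral functional. Since $\mathrm{Sp}_{2h}(\mathbb Z)$ is transitive on primitive vectors, there is a geometric symplectic basis in which all curves but at most one have trivial monodromy. Thus there is a nonseparating curve $c$ with trivial monodromy.

If $h\ge2$, choose $c$ in a handle with trivial monodromy, so that $G_1=G$. If $h=1$, then $G_1$ is generated by the local monodromies.

Whenever $G_1=G$ we are done. For $m\ge3$ use Lemma 3.2. For $m=2$ use Lemma 3.3(a), since the elements $\beta+\beta^{-1}$ with $\beta\in G$ span $K$.

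It remains to treat $N\in\{2,3,4,6\}$ with $h\le1$. Here $K=\mathbb Q$, so the rank assumption gives $m\ge4$. Thus $n\ge4$ if $h=1$, and $n\ge6$ if $h=0$.

Suppose two branch points have monodromy of order 2. Let $c$ enclose just these two, on the side $R_2$. Then $W_2=0$, $G_1\ne1$ and $\langle G_1,-1\rangle=G$. Hence $\mathbb Q[G_1]=E$ in $\mathrm{End}(V)$, and Lemma 3.2 applies.

Otherwise all local monodromies but at most one have order at least 3, and each of those generates the field $E$. If $h=1$, Lemma 3.2 applies to the nonseparating curve found above. If $h=0$, it applies to any curve enclosing a nonempty proper set of branch points whose weights sum to zero, because each side contains at least two branch points.

Finally, suppose $h=0$ and there is no such set. In any ordering, the $n$ partial sums of the weights are then distinct modulo $N$. So $n=N=6$ and these sums exhaust $\mathbb Z/6$. Interchanging the first two weights changes only the first partial sum, so all weights are equal. By (2) the form is definite, contrary to the rank assumption. ∎

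## 5. Cyclic covers of the sphere with four branch points

Consider a type $(N;k_1,\dots,k_4)$ with $\varphi(N)\ge4$. Then $m=2$ and $K\neq\mathbb Q$. Every pure mapping class of $B^\circ$ lifts. The resulting projective monodromy group $\Delta\subset\mathrm{PGL}(W)$ is a quotient of $\pi_1(\mathbb P^1\smallsetminus\{0,1,\infty\})$. It has finite index in the projective image of $\Gamma_V$.

By (2), the $t$-th factor is noncompact exactly when $\sum\mu_i=2$. For such $t$ we use Schwarz's classical description [DM, Yo]. The $t$-th period map sends the upper half-plane of cross-ratios conformally onto a hyperbolic triangle $T_t$ with angles
$$\pi\,|1-\mu_1-\mu_j|,\qquad j=2,3,4.\tag{4}$$
The image $\Delta_t\subset\mathrm{PU}(1,1)$ of $\Delta$ is the orientation-preserving subgroup of the group generated by reflections in the sides of $T_t$. The local monodromy at a vertex of angle $\alpha$ is a rotation through $2\alpha$, or a parabolic if $\alpha=0$.

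### 5.1. The types of genus at most 6

By (1), $g\le6$ forces $N\in\{5,7,8,9,10,12,14,18\}$. By Riemann–Hurwitz,
$$g=N+1-\tfrac12\sum\gcd(k_i,N).$$
For each prime $p\mid N$, at least two weights are prime to $p$. If $N$ is even, the number of odd weights is even. These conditions exclude $N=18$ and leave the following quadruples of gcds.

* $N=5,7$: $(1,1,1,1)$.
* $N=8$: $(1,1,2,2)$, $(1,1,2,4)$, $(1,1,4,4)$.
* $N=9$: $(1,1,3,3)$.
* $N=10$: $(1,2,2,5)$, $(1,1,5,5)$, $(2,2,5,5)$.
* $N=12$: $(1,1,6,6)$, $(1,3,4,6)$, $(3,3,4,4)$.
* $N=14$: $(2,2,7,7)$.

Solving $\sum k_i\equiv0$ up to units and order gives 22 types. By (2), five of them have exactly one noncompact factor, and so are full by Corollary 2.2:
$$(5;1,1,1,2),\quad(7;1,1,1,4),\quad(8;1,1,2,4),\quad(8;1,2,2,3),\quad(10;1,2,2,5).$$
The other 17 are listed below, with the angles (4) in units of $\pi/N$.

| $g$ | type | $t$: angles | $t'$: angles | result |
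|---|---|---|---|---|
| 4 | (5; 1,4,1,4) | 2: (0,1,0) | 1: (0,3,0) | thin, §5.2 |
| 4 | (8; 1,7,4,4) | 3: (0,1,1) | 1: (0,3,3) | thin, §5.2 |
| 4 | (10; 2,8,5,5) | 3: (0,1,1) | 1: (0,3,3) | thin, §5.2 |
| 5 | (10; 1,9,5,5) | 3: (0,2,2) | 1: (0,4,4) | thin, §5.2 |
| 6 | (7; 1,6,1,6) | 3: (0,1,0) | 1: (0,5,0) | thin, §5.2 |
| 6 | (9; 1,2,3,3) | 2: (3,1,1) | 4: (3,2,2) | thin, §5.2 |
| 6 | (12; 1,11,6,6) | 5: (0,1,1) | 1: (0,5,5) | thin, §5.2 |
| 6 | (12; 1,6,8,9) | 5: (1,3,2) | 1: (5,3,2) | thin, §5.2 |
| 6 | (14; 2,12,7,7) | 3: (0,1,1) | 1: (0,5,5) | thin, §5.2 |
| 4 | (5; 1,4,2,3) | 1: (0,2,1) | | full, §5.3 |
| 6 | (7; 1,6,3,4) | 3: (0,2,1) | | full, §5.3 |
| 6 | (9; 1,8,3,6) | 4: (0,2,1) | | full, §5.3 |
| 6 | (8; 1,7,2,6) | 3: (0,1,3) | | full, §5.3 |
| 6 | (12; 3,9,4,8) | 1: (0,5,1) | | full, §5.3 |
| 5 | (8; 1,4,5,6) | 1: (3,2,1) | 3: (1,2,3) | full, §5.4 |
| 6 | (7; 1,1,2,3) | 2: (3,1,1) | 3: (1,2,2) | full, §5.4 |
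| 6 | (10; 1,5,6,8) | 1: (4,3,1) | 3: (2,1,3) | full, §5.4 |

### 5.2. The thin cases

**Lemma 5.1.** *Suppose every angle of $T_t$ has the form $\pi/p$ with $p\in\{2,3,\dots,\infty\}$. Suppose that for another noncompact factor $t'$, some pair of corresponding angles satisfies $\cos^2\alpha\ne\cos^2\alpha'$. Then $\Gamma_V$ is thin.*

*Proof.* The group $\Delta_t$ is a Fuchsian lattice. So it and its Galois conjugate $\Delta_{t'}$ are Zariski dense in $\mathrm{PGL}_2(\mathbb C)$. By Goursat's lemma, the Zariski closure of $\Delta$ in the product of these two factors is either the whole product or the graph of a conjugation. The latter is impossible, because $\mathrm{tr}^2/\det$ of one local monodromy takes the different values $4\cos^2\alpha$ and $4\cos^2\alpha'$.

Let $M$ be the identity component of the Zariski closure of $\Gamma_V$. We have shown that the kernel $M'$ of the $t$-th projection $M(\mathbb R)\to\mathrm{PU}(1,1)$ is noncompact.

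Suppose $\Gamma_V$ is arithmetic. By (F1) and the Borel–Harish-Chandra theorem, $\Gamma_V\cap M(\mathbb R)$ is a lattice in $M(\mathbb R)$. Its $t$-th projection is discrete, so $\Gamma_V\cap M'$ is a lattice in $M'$ [Ra, Theorem 1.13]. But $\Gamma_V\cap M'$ consists of scalars and is finite, a contradiction. ∎

This handles the first nine rows. For the type $(2g;1,-1,g,g)$ and a unit $0<t<g$, the angles are $(0,g-t,g-t)\,\pi/(2g)$. Take $t=g-1$ if $g$ is even and $t=g-2$ if $g$ is odd, and take $t'=1$. For $g\ge4$ the lemma applies. This proves the second half of C(3).

### 5.3. Hyperbolic elements fixing a cusp

**Lemma 5.2.** *Suppose $T_t$ has angles $0,\alpha,\beta$ with $\alpha,\beta>0$. Suppose $\theta\in\alpha\mathbb Z+\pi\mathbb Z$ and $\theta'\in\beta\mathbb Z+\pi\mathbb Z$ lie outside $\pi\mathbb Z$ and satisfy*
$$\sin\alpha\cot\theta+\sin\beta\cot\theta'=\cos\alpha+\cos\beta.\tag{5}$$
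*Put $\lambda=\dfrac{\sin\theta\,\sin\beta}{\sin\theta'\,\sin\alpha}$. If $\lambda^2$ generates the field $\mathbb Q(\cos(2\pi/N))$, then $\Gamma_V$ is full.*

*Proof.* Place $T_t$ in the upper half-plane with vertices $\infty$, $-\cos\alpha+i\sin\alpha$ and $\cos\beta+i\sin\beta$. Then $\Delta_t$ contains rotations $A$ and $A'$ about the two finite vertices with
$$A\infty=-\cos\alpha+\sin\alpha\cot\theta,\qquad A'\infty=\cos\beta-\sin\beta\cot\theta'.$$
Their matrices in $\mathrm{SL}_2(\mathbb R)$ have lower left entries $\pm\sin\theta/\sin\alpha$ and $\pm\sin\theta'/\sin\beta$. By (5) their first columns are proportional, with ratio $\pm\lambda$. Hence $A'^{-1}A$ has the form $z\mapsto\lambda^2z+b$.

The parabolic at $\infty$ gives a nontrivial unipotent element of $\Gamma_V$. Let $L$ be its fixed line. The group $U_L(\mathbb Q)$ is a one-dimensional $K$-vector space. Conjugation by a lift of $A'^{-1}A$ to $\Gamma_V$ acts on it by the element of $K$ whose $t$-th embedding is $\lambda^2$. This element generates $K$. So the $\mathbb Q$-span of $\Gamma_V\cap U_L$, which is nonzero and invariant, is all of $U_L(\mathbb Q)$. Apply Lemma 3.1. ∎

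For the type $(N;1,-1,3,-3)$ with $N\ge5$ odd, take $t=(N-1)/2$. The nonzero angles are $\alpha=\pi/N$ and $\beta=2\alpha$. Put
$$\theta=\tfrac{N+1}2\alpha=\tfrac{\pi+\alpha}2,\qquad\theta'=\tfrac{N+1}2\beta-\pi=\alpha.$$
The left side of (5) is $(\cos\alpha-1)+(1+\cos2\alpha)$, as required.

Here $\lambda^2=x^2/(2-x)$, where $x=2\cos(\pi/N)$ generates $\mathbb Q(\cos(2\pi/N))$. If a Galois conjugate $x'\ne x$ gave the same value of $\lambda^2$, then $(2-x)(2-x')=4$. This is impossible, since $0<2-x<1$ and $0<2-x'<4$. So $\lambda^2$ generates the field. This completes the proof of C(3), and handles the three rows with angles $(0,2,1)$.

For $(8;1,7,2,6)$ and $(12;3,9,4,8)$ we have $\alpha=\pi/N$ and $\beta=\pi/2-\alpha$. Each of these angles generates $(\pi/N)\mathbb Z$ modulo $\pi$. So we may take $\theta=\theta'=\pi/4$, and (5) holds. Then $\lambda^2=\cot^2\alpha$ equals $3+2\sqrt2$ and $7+4\sqrt3$ respectively, and the lemma applies.

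### 5.4. Curves with torsion normal bundle

Weak Lefschetz theorems for immersed subvarieties with positive normal bundle are due to Nori [No] and Napier–Ramachandran [NR]. We need a borderline case. The idea of bounding the degree of a covering by counting holomorphic sections comes from [NR]. Let $\mathbb D$ be the unit disc.

**Proposition 5.3.** *Let $\Lambda\subset\mathrm{PU}(1,1)^2$ be a torsion-free irreducible arithmetic lattice, and put $X=\Lambda\backslash\mathbb D^2$. Let $\psi:\Sigma\to X$ be a holomorphic immersion of a compact connected Riemann surface, with torsion normal bundle. Then $\Pi=\psi_*\pi_1(\Sigma)$ has finite index in $\Lambda$.*

*Proof.* The group $\Pi$ is infinite, since $\mathbb D^2$ contains no compact curve. After passing to a finite unramified cover of $\Sigma$, we may assume that the normal bundle is trivial.

Extend $\psi$ to a local diffeomorphism $Y\to X$, where $Y$ is a small normal disc bundle over $\Sigma$. Pull back the complex structure to $Y$. Then $\Sigma$ is a smooth compact curve with trivial normal bundle in the complex surface $Y$. By Ueda's theorems [Ue, Theorem 1 and its Corollary, and Theorem 3], one of the following holds:

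(i) $\Sigma$ has a fundamental system of strongly pseudoconcave neighbourhoods;

(ii) near $\Sigma$ there is a holomorphic function with divisor $\Sigma$.

*Case (i).* By Andreotti's finiteness theorem [An], every holomorphic line bundle on $Y$ has a finite-dimensional space of sections. The map $Y\to X$ lifts to a local biholomorphism from $Y$ to $X'=\Pi\backslash\mathbb D^2$. So $H^0(X',\omega^k)$ is finite-dimensional for every $k$. We show that for large $k$ its dimension is at least $[\Lambda:\Pi]$.

Let $J_\delta$ be the Jacobian of $\delta\in\Lambda$. The series $\sum_\delta|J_\delta|^2$ converges locally uniformly. Since $\Lambda$ acts freely, $|J_\delta(0)|<1$ for $\delta\ne1$. Choose $k\ge2$ with $\sum_{\delta\ne1}|J_\delta(0)|^k<1$. For each representative $a$ of $\Lambda/\Pi$, the Poincaré series
$$\Theta_a=\sum_{\delta\in a\Pi}\delta^*(dz_1\wedge dz_2)^k$$
is a section of $\omega^k$ on $X'$. For a second representative $b$, the coefficient of $(b^{-1})^*\Theta_a$ at $0$ is
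$$M_{ab}=\sum_{\delta\in a\Pi b^{-1}}J_\delta(0)^k.$$
For fixed $b$ the sets $a\Pi b^{-1}$ partition $\Lambda$, and the identity lies in the one with $a=b$. So every finite principal submatrix of $(M_{ab})$ is strictly diagonally dominant, hence invertible. The $\Theta_a$ are therefore linearly independent, and $[\Lambda:\Pi]$ is finite.

*Case (ii).* The nearby level sets of the function are compact curves isotopic to $\Sigma$. Their images cover an open subset of the quasi-projective variety $X$. They all have the same genus, and the same degree in a projective embedding of $X$.

Maps to $X$ from smooth projective curves of fixed genus and degree form a bounded family. Stratify a parameter space into finitely many smooth connected varieties. One stratum $P$ then carries a smooth proper family of curves $\mathcal C\to P$ with a dominant morphism $\mathcal C\to X$, which restricts on some fibre to the map from one of our level sets.

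By (F2), the image $\Lambda'$ of $\pi_1(\mathcal C)$ has finite index in $\Lambda$. The image of the fundamental group of that fibre is normal in $\Lambda'$. It is conjugate to $\Pi$, and so is infinite. By Margulis's normal subgroup theorem [Ma], it has finite index. ∎

Consider the last three rows of the table. By (2), $t$ and $t'$ are the only noncompact factors. The orders $(p_2,p_3,p_4)$ of the projective local monodromies are $(8,4,8)$, $(7,7,7)$ and $(5,10,10)$ respectively. Let $T_0$ be the triangle with angles $\pi/p_j$. Its cocompact Fuchsian triangle group $\Delta_0$ surjects onto $\Delta$.

By Schwarz reflection, the conformal maps $T_0\to T_t$ and $T_0\to T_{t'}$ extend to the $\Delta_0$-equivariant period map
$$F=(F_t,F_{t'}):\mathbb D\to\mathbb D^2.$$
Both components are locally injective away from the orbits of the vertices. At a vertex, the local degree of a component is the ratio of the corresponding angles. The table shows that at each vertex at least one of the two local degrees is 1. So $F$ is an immersion. The table also gives
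$$\operatorname{area}T_0=\operatorname{area}T_t+\operatorname{area}T_{t'}.\tag{6}$$
In units of $\pi/N$, this reads $4=2+2$, $4=2+2$ and $6=2+4$.

The image of $\mathcal G_V(\mathbb Z)$ in $\mathrm{PU}(1,1)^2$ is an irreducible arithmetic lattice. Let $\Lambda$ be a torsion-free subgroup of finite index in it. Choose a torsion-free normal subgroup $\Delta'\subset\Delta_0$ of finite index that maps into $\Lambda$. Then $F$ induces an immersion of $\Sigma=\Delta'\backslash\mathbb D$ in $\Lambda\backslash\mathbb D^2$.

By Gauss–Bonnet, the degree of its normal bundle $\nu$ is proportional to the difference of the two sides of (6), so it is zero. Moreover, $\nu$ is invariant under $\Delta_0/\Delta'$. Hence $\nu^{[\Delta_0:\Delta']}$ is the pullback of the norm of $\nu$, a line bundle of degree zero on $\Delta_0\backslash\mathbb D=\mathbb P^1$. Thus $\nu$ is torsion. By Proposition 5.3, $\Gamma_V$ is full.

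## 6. The remaining cyclic actions of genus at most 6

Let $G$ be cyclic of order $N$, with $g\le6$. If $m\le1$, then $\mathcal G_V(\mathbb Z)$ is finite. By C(2) we may therefore assume that $\varphi(N)\ge4$, $h\le1$ and $m\ge2$. Inequality (1) gives $\varphi(N)m\le12-2h$. Apart from the case treated in §5, there are two possibilities.

**The case $h=1$, $n=2$, $\varphi(N)=4$.** Take a nonseparating curve $c$ with trivial monodromy, as in §4. Then $G_1\ne1$. The coset $G_1\beta_0$ generates $G/G_1$, so it contains a generator $\zeta$ of $G$. By Lemma 3.3(a), $\mathcal A$ contains $1$ and $2-\zeta-\zeta^{-1}$. These span the quadratic field $K$, so $\Gamma_V$ is full by Lemma 3.1.

**The case $h=0$, $n=5$, $\varphi(N)=4$.** Now $H_V=H_1(S;\mathbb Q)$. So for $1\neq G'\subsetneq G$ the surface $S/G'$ is a sphere, and the cyclic cover $S/G'\to B$ has exactly two branch points.

For $N=10$ or $12$, every branch point of $S\to B$ is a branch point of one of the two quotient covers of maximal prime power degree. This gives $n\le4$, a contradiction.

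For $N=8$, the degree 4 quotient shows that three weights equal 4. Lemmas 3.2 and 3.1 apply to a curve enclosing two of them. For $N=5$, they apply to a curve enclosing two opposite weights, if such a pair exists. These two cases also follow from [MN].

If $N=5$ and no two weights are opposite, then after scaling all weights lie in $\{1,2\}$. Their sum is divisible by 5, so they are all equal. By (2) the real rank is 1, and Corollary 2.2 applies.

Together with §5, this proves Theorem B and the cyclic case of Theorem A. ∎

## 7. Non-cyclic groups: end of the proof of Theorem A

Let $g\le5$ and let $G$ be non-cyclic. The character $\chi$ is faithful, so $d\ge2$, and (1) gives $fm\le5$. By C(1) we may assume that $\dim\mathcal D_V\ge2$.

By the table in §2, this forces $\chi$ to be orthogonal, with $fm=4$ and hence $d=2$. So $G$ is an irreducible finite subgroup of $\mathrm O(2)$, that is, $G=D_N$. There are two possibilities:
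$$m=2,\ \ N\in\{5,8,10,12\};\qquad\text{or}\qquad m=4,\ \ N\in\{3,4,6\}.$$

Let $C=\langle r\rangle$, and let $h'$ be the genus of $S/C$. The Galois conjugates of $\chi$ are exactly the characters induced from faithful characters of $C$. So $H_V$ is also the faithful isotypic component for $C$, with the same $m$. Since $\dim H_V=8$, we have $h'\le1$.

Suppose $u$ branch points of $B$ have reflection monodromy and $k$ have rotation monodromy. The double cover $S/C\to B$ has $u$ branch points, and $S\to S/C$ has $2k$. Thus $m=2h'-2+2k$, and the possibilities are as follows.

| | $h'$ | $h$ | $u$ | $k$ if $m=2$ | $k$ if $m=4$ |
|---|---|---|---|---|---|
| I | 0 | 0 | 2 | 2 | 3 |
| II | 1 | 0 | 4 | 1 | 2 |
| III | 1 | 1 | 0 | 1 | 2 |

In Case I, Hurwitz moves let us put the reflections first and reorder the rotations. They also let us invert any one rotation, by moving its branch point around a reflection point.

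### 7.1. The case $m=2$

**Lemma 7.1.** *If $G'\subset G''$ are finite groups acting on $S$ and $\dim\mathcal T^{G'}=\dim\mathcal T^{G''}$, then $\mathrm{Mod}(S)^{G''}$ has finite index in $\mathrm{Mod}(S)^{G'}$.*

*Proof.* The two fixed loci coincide. Their pointwise stabilizer is a finite group containing $G''$. It is normalized by $\mathrm{Mod}(S)^{G'}$, and hence centralized by a subgroup of finite index. ∎

**Cases I and II.** The loci $\mathcal T^G$ and $\mathcal T^C$ both have dimension 1 in Case I, and both have dimension 2 in Case II. So $\Gamma_V$ has finite index in the corresponding group for $C$.

In Case II that group is full by §6, and hence so is $\Gamma_V$. In Case I the monodromy can be written as $(s,sr^{-a-b},r^a,r^b)$, and $C$ acts with type $(N;a,-a,b,-b)$. By the Hurwitz moves above, this type determines the action of $G$. By §5, $\Gamma_V$ is thin for the four actions in Theorem A(2), and full otherwise.

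**Case III.** The group $G$ is generated by two elements whose commutator is the local monodromy. This commutator therefore generates $[G,G]=\langle r^2\rangle$. Riemann–Hurwitz gives $g=N$ for odd $N$ and $g=N-1$ for even $N$. So $N=g=5$.

After a change of basis on the torus, both generators are reflections. Since $\mathrm{Aut}(D_5)$ is transitive on ordered pairs of distinct reflections, there is only one such action.

Now take the genus 5 action of $D_{10}$ with monodromy $(s,sr^4,r,r^5)$, which is thin by Case I. None of these four elements lies in $\langle r^2,sr\rangle\cong D_5$, and only $r$ has nontrivial square. So the quotient by this subgroup is a torus with one branch point, and the subgroup realizes our action. The two groups have the same 8-dimensional faithful isotypic component, and both fixed loci have dimension 1. By Lemma 7.1, $\Gamma_V$ is thin. This is Theorem A(3).

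### 7.2. The case $m=4$

Here $\mathcal G_V=\mathrm{Sp}_4$, which has real rank 2. We show that $\Gamma_V$ is always full, using two observations.

**(R)** *If a disc contains exactly two branch points, with the same reflection $\sigma$ as monodromy, then $\Gamma_V$ is full.*

Let $c$ be the boundary of the disc, and let $R_2$ be the capped disc. Its cover consists of spheres, so $W_2=0$. The group $G_1$ contains a nontrivial rotation, so $V^{G_1}=0$ and $\ker\iota_c=V^\sigma$. Thus $v_0$ spans the image of $\sigma-1$. The subspace $\mathbb Q[G_1]v_0$ is therefore invariant under $\langle G_1,\sigma\rangle=G$, and equals $V$. Lemmas 3.2 and 3.1 apply.

**(S)** *For three distinct reflections $\sigma$, the three operators $1+\sigma$ span the self-adjoint endomorphisms of $V$. So do the three operators $1-\sigma$.*

Indeed, these are multiples of the orthogonal projections onto three distinct lines in a plane.

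**Case I.** Write the monodromy as $(\sigma,\sigma',r^{a_1},r^{a_2},r^{a_3})$. Since $S/C$ is a sphere, the $a_i$ generate $\mathbb Z/N$, and
$$g=2N+1-\sum\gcd(a_i,N).$$
Up to signs and order, $g\le5$ leaves the following possibilities for $(a_1,a_2,a_3)$:
$$(1,1,1)\text{ for }N=3;\qquad(1,1,2)\text{ or }(1,2,2)\text{ for }N=4;\qquad(2,3,3)\text{ for }N=6.$$

In the first two the rotations have product 1. So $\sigma=\sigma'$, and (R) applies.

In the last two, let $c$ enclose the two points with monodromy $-1$, on the side $R_2$. Then $G_2=\{\pm1\}$, and $G_1=\langle\sigma,\sigma'\rangle$ is dihedral of order 8 or 6. Hence $\iota_c$ is injective. Every reflection of $G_1$ is conjugate in $G_1$ to $\sigma$ or $\sigma'$. Fullness follows from Lemma 3.3(b), (S) and Lemma 3.1.

**Case II.** Take a disc containing exactly three branch points, with monodromies $sr^{b_1},sr^{b_2},sr^{b_3}$. Put $(x,y)=(b_2-b_1,\,b_3-b_2)$. The two Hurwitz moves act by
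$$(x,y)\mapsto(x,x+y),\qquad(x,y)\mapsto(x-y,y).$$
By the Euclidean algorithm we can make one difference zero. Then (R) applies.

**Case III.** Let $\xi_1,\xi_2$ be the local monodromies, of orders $e_1,e_2$. Then
$$g=1+N(2-1/e_1-1/e_2).$$
This excludes $N=6$. For $N=4$ it forces $\xi_1=\xi_2=r^2$. The monodromies of the two torus generators would then commute, and $G$ would be abelian. So $N=3$.

Since $S/C\to B$ is an unramified double cover, there is a nonseparating curve $c$ with monodromy $\alpha\in C$. The annulus obtained by cutting along $c$ has monodromy group $C$, and a curve crossing $c$ once has reflection monodromy. So the two boundary curves of the annulus, oriented in parallel, have monodromies $\alpha$ and $\alpha^{-1}$. With suitable orientations, $\alpha^{-1}=\alpha\xi_1\xi_2$.

If $\alpha\ne1$, this equation in $\mathbb Z/3$ forces $\xi_1=\xi_2=\alpha^{-1}$. Sliding $c$ across one branch point then makes its monodromy trivial. So we may assume $\alpha=1$.

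Now $G_1=C$, the map $\iota_c$ is injective, and $G_1\beta_0$ consists of the three reflections. By Lemma 3.3(a), $\mathcal A$ contains $2(1-\sigma)$ for each reflection $\sigma$. By (S) and Lemma 3.1, $\Gamma_V$ is full.

This completes the proof of Theorem A. ∎
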